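# A short elementary proof of the color-degree Turán theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czygrinow, Molla and Nagle proved that a sufficiently large edge-colored graph on $n$ vertices with minimum color degree at least $(1-\frac1{s-1})n$ contains a rainbow $K_s$, unless it is a properly colored balanced complete $(s-1)$-partite graph. Their proof uses the directed regularity lemma and a multigraph stability theorem. We give a short, self-contained proof by counting and one exchange argument. It needs $n$ to be only polynomially large in $s$.

## 1. Introduction

Let $G=(V,E)$ be a graph on $n$ vertices with an arbitrary edge-coloring $c$. The *color degree* $d^c(v)$ is the number of colors on the edges at $v$, and $\delta^c(G)=\min_v d^c(v)$. A subgraph is *rainbow* if its edges have distinct colors.

H. Li [7] proved that $\delta^c(G)>n/2$ forces a rainbow triangle. B. Li, Ning, Xu and Zhang [6] showed that for $n\ge5$ the condition $\delta^c(G)\ge n/2$ suffices, unless $G$ is a properly colored $K_{n/2,n/2}$. Czygrinow, Molla and Nagle [4, Theorem 1.2] extended this to all cliques for sufficiently large $n$. We prove their theorem in the following form.

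**Theorem.** *There is an absolute constant $C$ such that the following holds for all $s\ge2$ and $n\ge s^C$. Let $(G,c)$ be an edge-colored graph on $n$ vertices with*
$$\delta^c(G)\ge\Big(1-\frac1{s-1}\Big)n$$
*and no rainbow $K_s$. Then $s-1$ divides $n$, $G$ is a balanced complete $(s-1)$-partite graph, and $c$ is a proper edge-coloring.*

To my knowledge, the only previous proof for general $s$ is the one in [4]. It uses:

- the directed regularity lemma of Alon and Shapira [1], with a rainbow embedding lemma;
- a Turán theorem for multigraphs from [3];
- an inductive stability version of that theorem, which has two kinds of extremal parts;
- a separate stability result for digraphs without cyclic triangles;
- an analysis of the extremal case.

Because it uses regularity, that proof needs $n$ to be of tower type in $s$.

**What is new.** The proof below and the polynomial bound on $n$ are new. The proof quotes no outside result and has no induction on $s$ and no hierarchy of small constants. Two ideas account for the saving.

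First, like [4], we look for cliques in an auxiliary digraph, but we allow more patterns. In [4] the missing arcs must form a matching together with part of one cyclic triangle. Here they may form any oriented graph of maximum outdegree at most one. With this freedom, a single exchange argument (Lemma 5) replaces both stability results.

Second, accidental repetitions of colors are avoided by working inside a hereditary family of "generic" sets, defined by a direct count (Lemma 1). This replaces regularity and the embedding lemma.

**Credit.** The auxiliary digraph, the weighting of pairs by $0,1,2$, exchanges of vertices in near-cliques, and the use of random transversals all appear in [4]. Inequality (2) below is an approximate analogue of the multigraph Turán theorem of [3]. Defining bad sets by downward recursion is a standard device in embedding arguments; see, for example, [5]. For triangles, Chen and Li [2, Lemma 2.3] use an observation similar to Lemma 7.

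## 2. Notation

The case $s=2$ is trivial, since $G$ then has no edges. Put $r=s-1\ge2$, and let $(G,c)$ satisfy the hypotheses of the Theorem.

The notation $O(\cdot)$ hides a factor of at most $r^A$, where $A$ is an absolute constant. In particular, all bounds are uniform over the vertices and sets considered. We use the following terms:

- **few** means $O(n^{7/8})$;
- **almost all** means all but few;
- $a\approx b$ means $|a-b|=O(n^{7/8})$.

Taking $C$ large makes each such error smaller than any fixed fraction of $n/r$. We write $S+x$ for $S\cup\{x\}$ and $S-x$ for $S\setminus\{x\}$.

For each vertex $v$ and each color appearing at $v$, choose one edge $vx$ of that color and draw an **arc** $v\to x$. Thus *the arcs leaving a vertex have distinct colors*.

If $x\ne v$ and there is no arc $v\to x$, we say that $v$ **misses** $x$, and call the ordered pair $(v,x)$ a **miss**. The set $M(v)$ of vertices missed by $v$ satisfies
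$$|M(v)|=n-1-d^c(v)<n/r. \tag{1}$$
Let $m(S)$ be the number of misses inside a set $S$. Let $w(x,S)$ be the number of misses, in either direction, between $x$ and the vertices of $S$. We write $w(x,y)=w(x,\{y\})\in\{0,1,2\}$.

## 3. Generic sets

Call a set $S$ **good** if no two of its vertices miss each other and each of its vertices misses at most one vertex of $S$.

A **clash** consists of an arc $u\to v$ and an edge $f$ of $G$ with $v\notin f$ and $c(f)=c(uv)$. We call $v$ its **head**. The head is determined by $u$ and $f$.

**Lemma 1.** *There is a family of subsets of $V$, called **generic**, with the following properties.*

*(a) The empty set is generic, and every subset of a generic set is generic.*

*(b) If $S$ is generic and $|S|\le r$, then $S+x$ is generic for all but $O(n^{3/4})$ vertices $x$.*

*(c) A set that is both generic and good has at most $r$ vertices.*

*Proof.* A clash spans four vertices if $u\notin f$, and three if $u\in f$. Since $u$ and $f$ determine the head, there are at most $n^3$ clashes of the first kind and at most $n^2$ of the second. Call a $4$-set *bad* if it contains a clash. There are at most $2n^3$ bad $4$-sets.

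For $k=3,2,1,0$ in turn, call a $k$-set *bad* if it lies in more than $3n^{3/4}$ bad $(k+1)$-sets. Call a set generic if it has no bad subset.

(a) If $\emptyset$ were bad, adding one vertex at a time would produce more than $(3n^{3/4})^4/4!>2n^3$ bad $4$-sets. So $\emptyset$ is generic. Closure under subsets is clear.

(b) If $S+x$ is not generic, then $T+x$ is bad for some $T\subseteq S$ with $|T|\le3$. No such $T$ is bad, so each accounts for at most $3n^{3/4}$ vertices $x$.

(c) Let $S$ be generic and good. A $3$-set containing a clash lies in $n-3$ bad $4$-sets, and so is bad. Hence $S$ contains no clash. Since $S$ is good, every pair in $S$ carries an arc, so $S$ is a clique.

Suppose two distinct edges $e,f$ of this clique have the same color, and write $e=uv$ with $u\to v$. As there is no clash, $f=vy$ for some $y\ne u$. An arc $v\to u$ would clash with $f$, and an arc $v\to y$ would clash with $e$. So $v$ misses both $u$ and $y$, which is impossible in a good set. Thus $S$ is a rainbow clique, and $|S|\le r$. ∎

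## 4. The approximate structure

Define the **score** of a set $S$ to be $3|S|-2m(S)$.

**Lemma 2.** *Let $W\subseteq V$, and let $S$ have maximum score among the generic subsets of $W$. Then $w(v,S)\le1$ for all $v\in S$, and $|S|\le r$. Moreover, $w(x,S)\ge2$ whenever $x\in W\setminus S$ and $S+x$ is generic.*

*Proof.* Deleting a vertex $v$ with $w(v,S)\ge2$ would raise the score. So would adding a vertex $x$ with $w(x,S)\le1$. In particular $S$ is good, so $|S|\le r$ by Lemma 1(c). ∎

**Lemma 3.** *There is $h=O(n^{7/8})$ such that almost every vertex is missed by at most $n/r+2h$ vertices.*

*Proof.* Let $W\ne\emptyset$, and take $S$ as in Lemma 2. By Lemmas 1(b) and 2,
$$r\max_{v\in W}w(v,W)\ \ge\ \sum_{v\in S}w(v,W)\ =\ \sum_{x\in W}w(x,S)\ \ge\ 2|W|-O(n^{3/4}).$$
Delete a vertex attaining the maximum, and repeat with the remaining set. This gives
$$m(W)\ \ge\ \sum_{k=1}^{|W|}\Big(\frac{2k}r-O(n^{3/4})\Big)\ \ge\ \frac{|W|^2}r-O(n^{7/4}). \tag{2}$$
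So there is a positive integer $h=O(n^{7/8})$ such that $m(W)>|W|^2/r-h^2$ for every $W\subseteq V$.

Suppose some $h$ vertices are each missed by more than $n/r+2h$ vertices, and let $W$ consist of the other $n-h$ vertices. Each of the $h$ vertices is missed by at least $n/r+h$ vertices of $W$. By (1),
$$m(W)\ \le\ (n-h)\frac nr-h\Big(\frac nr+h\Big)\ \le\ \frac{|W|^2}r-h^2,$$
a contradiction. ∎

Let $U$ be the set of vertices missed by at most $n/r+2h$ vertices. Almost all vertices lie in $U$, and
$$w(v,V)\ \le\ |M(v)|+\frac nr+2h\ \le\ \frac{2n}r+2h\qquad\text{for all }v\in U. \tag{3}$$
Call $S$ **optimal** if it has maximum score among the generic subsets of $U$. Call a vertex $x$ **typical** for $S$ if
$$x\in U\setminus S,\qquad S+x\text{ is generic},\qquad w(x,S)=2.$$

**Lemma 4.** *If $S$ is optimal, then $|S|=r$, almost every vertex is typical for $S$, and $|M(v)|\approx n/r$ for every $v\in S$.*

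*Proof.* Almost every $x$ satisfies the first two conditions for being typical, and so has $w(x,S)\ge2$ by Lemma 2. Together with (3), this gives
$$2n-O(n^{7/8})\le\sum_{x\in V}w(x,S)\le\sum_{v\in S}\Big(|M(v)|+\frac nr+2h\Big)\le|S|\Big(\frac{2n}r+2h\Big).$$
Since $|S|\le r$, we must have $|S|=r$, and both sums are $\approx2n$. From the first sum, few vertices $x$ have $w(x,S)>2$. From the second sum and (1), $|M(v)|\approx n/r$ for each $v\in S$. ∎

By Lemmas 1(c) and 4,
$$\text{if $S$ is optimal and $x$ is typical for $S$, then $S+x$ is not good.} \tag{4}$$

The next lemma is the heart of the proof.

**Lemma 5.** *An optimal set contains no miss.*

*Proof.* We first prove an exchange property.

> $(*)$ Let $(u,v)$ be a miss inside an optimal set $S$, and let $x\in M(v)$ be typical for $S$. Then $u$ misses $x$, $x$ does not miss $v$, and $S-u+x$ is optimal.

There are exactly two misses between $x$ and $S$. One is $(v,x)$. Let $t$ be the vertex of $S$ in the other.

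If $t=v$, then $S-v+x$ has the same size as $S$ and one miss fewer, contradicting optimality. So $t\ne v$, and $x$ does not miss $v$.

By Lemma 2 the misses inside $S$ are pairwise disjoint, so $v$ misses no vertex of $S$. Hence no two vertices of $S+x$ miss each other, and only $t$ can miss two vertices of $S+x$. By (4) it does: $t$ misses $x$ and some $t'\in S$.

If $t\ne u$, then passing from $S$ to $S-v-t+x$ destroys the two misses $(u,v)$ and $(t,t')$ and creates none. The score changes by $-3+4>0$, a contradiction. So $t=u$.

Finally, passing from $S$ to $S-u+x$ replaces the miss $(u,v)$ by $(v,x)$ and preserves the score. All the sets compared with $S$ lie in $S+x$, so they are generic subsets of $U$. This proves $(*)$.

Now suppose an optimal set $S$ contains a miss $(u,v)$. By Lemma 4, there are $\approx n/r$ vertices $x\in M(v)$ typical for $S$. For each of them, $S'=S-u+x$ is optimal and contains the miss $(v,x)$. By Lemma 4 again, there are $\approx n/r$ vertices $y\in M(x)$ typical for $S'$. Applying $(*)$ to $S'$ shows that each such $y$ lies in $M(v)$ and does not miss $x$.

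So $M(v)$ contains at least $\big(n/r-O(n^{7/8})\big)^2$ ordered pairs $(x,y)$ in which $x$ misses $y$ but $y$ does not miss $x$. Each unordered pair yields at most one such ordered pair, so by (1) there are at most $\frac12(n/r)^2$ of them. This is a contradiction. ∎

**Lemma 6.** *There are disjoint sets $X_1,\dots,X_r$, each of size $\approx n/r$, such that for every $i$ and every $x\in X_i$, almost all $y\notin X_i$ satisfy both $x\to y$ and $y\to x$.*

*Proof.* Let $S=\{v_1,\dots,v_r\}$ be optimal, so that $m(S)=0$ by Lemma 5. Let $X_i$ be the set of vertices in $M(v_i)$ that are typical for $S$. By Lemma 4, $|X_i|\approx n/r$.

Every $x\in X_i$ misses $v_i$, since otherwise $S+x$ would be good, contrary to (4). Thus $w(x,v_i)=2$ and $w(x,S-v_i)=0$. In particular, the sets $X_i$ are disjoint.

Fix $x\in X_i$. By Lemma 1(b), for almost all $y\in X_i$ the set $S-v_i+x+y$ is generic and has $r+1$ vertices, so it is not good. Its only possible misses are between $x$ and $y$, so $w(x,y)=2$. Hence $w(x,X_i)\approx2n/r$, and (3) gives $w(x,V\setminus X_i)=O(n^{7/8})$. ∎

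## 5. The exact structure

Fix $X_1,\dots,X_r$ as in Lemma 6. Since the arcs leaving a vertex have distinct colors, that lemma has the following consequence:
$$\text{if $y,y'\in X_i$ are distinct and $j\ne i$, then $c(xy)\ne c(xy')$ for almost all $x\in X_j$.} \tag{5}$$

**Lemma 7.** *For every edge $zz'$ of $G$ and every index $i$, there is $j\ne i$ such that few vertices lie in*
$$Y_j=\{x\in X_j:\ z\to x,\ \ z'\to x,\ \ c(zx)\ne c(z'x)\}.$$

*Proof.* Let $\mu=\min_{j\ne i}|Y_j|$. We may assume $\mu>0$. Choose $x_j\in Y_j$ uniformly and independently for each $j\ne i$. Together with $z$ and $z'$, these vertices form a set $K$ of size $r+1$. Consider two events.

- *Some $x_j$ misses some $x_k$.* By Lemma 6, this has probability $O(n^{7/8})/\mu$.
- *Some $x_j$ is the head of a clash inside $K$.* Given $K-x_j$, there are at most $r^3$ choices for the vertex $u$ and the edge $f$ of such a clash, and each choice determines the head. So this has probability at most $r^4/\mu$.

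Suppose neither event occurs. Then $K$ is a clique, and each $x_j$ receives an arc from every other vertex of $K$. As no $x_j$ is the head of a clash, two edges of $K$ with the same color must contain exactly the same vertices $x_j$. Two distinct edges with this property have the form $zx_j$ and $z'x_j$, and these have different colors by the definition of $Y_j$. So $K$ is a rainbow $K_{r+1}$, which is impossible.

The two probabilities therefore sum to at least $1$, which gives $\mu=O(n^{7/8})$. ∎

**Proof of the Theorem.** By (1), for each vertex there is at most one set $X_j$ in which it misses more than $n/(2r)$ vertices. For a vertex of $X_i$, this set can only be $X_i$, by Lemma 6. So there is a partition $V=V_1\cup\dots\cup V_r$ with $X_i\subseteq V_i$ such that every vertex of $V_i$ misses at most $n/(2r)$ vertices of each $X_j$ with $j\ne i$. Few vertices lie outside $X_1\cup\dots\cup X_r$.

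*Step 1. Every $z\in V_i$ has fewer than $r$ neighbors in $X_i$.*

Otherwise, apply Lemma 7 with the index $i$ to $r$ edges from $z$ to $X_i$. Two of them, say $zy$ and $zy'$, yield the same $j\ne i$. At least $n/(2r)-O(n^{7/8})$ vertices $x\in X_j$ satisfy $z\to x$. By Lemmas 6 and 7, almost all of these also satisfy $y\to x$, $y'\to x$ and $c(yx)=c(zx)=c(y'x)$. This contradicts (5).

*Step 2. If $zz'$ is an edge inside $V_i$, then for some $j\ne i$, almost every $x\in X_j$ is joined to $z$ and $z'$ by edges of the same color.*

By Step 1, each of $z,z'$ misses at least $|X_i|-r\approx n/r$ vertices of $X_i$. By (1), each of them misses few other vertices. So almost all $x\notin X_i$ satisfy $z\to x$ and $z'\to x$, and Lemma 7 gives the claim.

*Step 3. Conclusion.*

Call a vertex *pure* if it has no neighbor in its own part $V_i$. By Step 2 and (5), no edge lies inside $X_i$. By Step 1, at most $r|V_i\setminus X_i|$ vertices of $X_i$ have a neighbor in $V_i\setminus X_i$. Hence almost all vertices of each $X_i$ are pure.

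A pure vertex $x\in V_i$ satisfies
$$n-\frac nr\ \le\ d^c(x)\ \le\ d_G(x)\ \le\ n-|V_i|. \tag{6}$$
So $|V_i|\le n/r$ for every $i$. As the parts cover $V$, each has size exactly $n/r$, and equality holds throughout (6). Thus every pure vertex is adjacent to all vertices outside its part, and its edges have distinct colors.

By Step 2, an edge inside a part would give some pure vertex two edges of the same color. So no such edge exists, and every vertex is pure. Therefore $r$ divides $n$, $G$ is the balanced complete $r$-partite graph with parts $V_1,\dots,V_r$, and $c$ is proper. ∎

## 6. Remarks

1. A lower bound on $n$ that is at least quadratic in $s$ is necessary. For $s\ge4$ and $n=\binom s2-1$, color the complete graph on $\mathbb Z_n$ by $c(xy)=x+y$. Then $\delta^c=n-1$, and there are too few colors for a rainbow $K_s$, but the graph is not $(s-1)$-partite. We have not tried to optimize $C$.

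2. The proof of (2) does not use the hypothesis on $\delta^c(G)$. Taking $W=V$ shows that every edge-colored graph without a rainbow $K_s$ has average color degree at most $(1-\frac1{s-1})n+O(n^{3/4})$. For cliques, this sharpens the $o(n)$ error term given by [4, Theorem 1.4(i)]. That separate theorem also treats rainbow blow-ups of cliques, which we do not consider here.
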